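# Vanishing surface diffusion in Cahn–Hilliard dynamic boundary conditions: pointwise solutions and the exact rate for arbitrary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cahn–Hilliard equation with a dynamic boundary condition of Cahn–Hilliard type as the surface diffusion coefficient $\delta$ tends to $0$. Colli, Fukao and Scarpa obtained a weak limit problem when the boundary potential dominates the bulk potential. When the two have the same growth, they also obtained a pointwise boundary condition and an error $O(\delta^{1/2})$. We remove both hypotheses, identify the limit boundary condition almost everywhere, and prove that the error is $O(\delta)$. This order is exact for every solution whose trace is not spatially constant. Under a condition weaker than domination, we also prove $H^2$ estimates that are uniform in $\delta\in[0,1]$.

## 1. Introduction

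Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded smooth domain with connected boundary $\Gamma$ and outer normal $\nu$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$.

Let $j,j_\Gamma:\mathbb R\to[0,\infty]$ be convex and lower semicontinuous, with $j(0)=j_\Gamma(0)=0$. Set $\beta=\partial j$ and $\beta_\Gamma=\partial j_\Gamma$. A superscript $\circ$ denotes the minimal section of a graph. Let $\pi,\pi_\Gamma:\mathbb R\to\mathbb R$ be Lipschitz.

If $u\in H^1(\Omega)$ and $j(u)\in L^1(\Omega)$, the trace of $u$ takes values in $\overline{D(\beta)}$. The effective boundary potential and graph are therefore
$$k=j_\Gamma+I_{\overline{D(\beta)}},\qquad \gamma=\partial k,$$
where $I$ is the indicator function. **If $D(\beta_\Gamma)\subset\overline{D(\beta)}$, as in [1–4], then $\gamma=\beta_\Gamma$.**

For $\delta\in[0,1]$ and $L\in[0,\infty]$ we consider, with $v=u|_\Gamma$ and $u(0)=u_0$,
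$$\partial_tu=\Delta\mu\ \text{ in }Q,\qquad \partial_tv=\Delta_\Gamma w-\partial_\nu\mu,\quad L\partial_\nu\mu=w-\mu\ \text{ on }\Sigma,\tag{1}$$
$$\mu=-\Delta u+\xi+\pi(u)-f,\qquad \xi\in\beta(u)\quad\text{in }Q,\tag{2}$$
$$w=\partial_\nu u-\delta\Delta_\Gamma v+\eta+\pi_\Gamma(v)-g,\qquad\eta\in\gamma(v)\quad\text{on }\Sigma.\tag{3}$$
For $L=\infty$ the last condition in (1) means $\partial_\nu\mu=0$. This is the Liu–Wu model [5], which is the subject of [1]. The cases $L=0$ and $0<L<\infty$ are the models of [6] and [7].

### Known results

The theory for non-smooth potentials uses the domination condition
$$D(\beta_\Gamma)\subset D(\beta),\qquad|\beta^\circ|\le c(1+|\beta_\Gamma^\circ|)\ \text{ on }D(\beta_\Gamma).\tag{D}$$
For $L=\infty$ and $\delta>0$, well-posedness under (D) is due to Colli, Fukao and Wu [4]. Colli, Fukao and Scarpa [1] proved the following.

* Under (D), solutions converge as $\delta\to0$ to a solution with $\delta=0$, and no rate is given. In the limit, $\partial_\nu u$ and $\eta$ lie in $L^2(0,T;H^{-1/2}(\Gamma))$, and (3) holds in a dual sense.
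* Suppose that (D) also holds with $\beta$ and $\beta_\Gamma$ exchanged ("same growth"). Then $u\in L^2(0,T;H^{3/2}(\Omega))$, $v\in L^2(0,T;H^1(\Gamma))$, (3) holds a.e., and the error is $O(\delta^{1/2})$.

The same authors obtained the corresponding results for $L=0$ in [2]. Lv and Wu [3] treated the weak limit problem for $0<L<\infty$. For regular potentials, weak solutions with $\delta=0$ go back to [5, 8].

Miranville and Zelik [9] studied a singular bulk potential without domination, with fixed $\delta>0$ and a boundary condition of Allen–Cahn type. They obtained variational solutions with tangential $H^2$ regularity and $\partial_\nu u\in L^1(\Gamma)$. They also showed that the classical boundary condition can fail.

### What is new

For every $L\in[0,\infty]$ we prove the following.

1. With **no growth or domination condition**, the problem is well posed for $\delta\in[0,1]$, the trace is bounded in $L^2(0,T;H^{3/2}(\Gamma))$, and (2)–(3) hold a.e. (Theorem 1).
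2. In the same generality, the error is **$O(\delta)$**. It is never of smaller order, except in a trivial case where it vanishes (Theorems 1 and 2).
3. Under a condition weaker than (D), $u$ is bounded in **$L^2(0,T;H^2(\Omega))$** (Theorem 3). This covers the quartic, logarithmic and double-obstacle bulk potentials with an arbitrary boundary potential.

Our starting point is Nirenberg's method of tangential translations. It was applied to monotone boundary conditions by Brezis [11], and we use it in a variational form in the spirit of Savaré [12]; compare also [9]. Here it gives a bound independent of $\delta$ and of both potentials.

## 2. Setting and results

We write $L^p(E)$ for $L^p(0,T;E)$. Let $\mathbf H=L^2(\Omega)\times L^2(\Gamma)$, with scalar product $(\cdot,\cdot)$. An unlabelled norm is an $L^2$ norm. For functions $u,z,y,e\in H^1(\Omega)$, the bold letter denotes the pair formed with the trace, for example $\mathbf u=(u,v)$. We also put $\boldsymbol\mu=(\mu,w)$, $\mathbf f=(f,g)$ and $\boldsymbol\pi(\mathbf u)=(\pi(u),\pi_\Gamma(v))$.

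For $L>0$ let $\mathbf W=H^1(\Omega)\times H^1(\Gamma)$. For $L=0$ let $\mathbf W$ be the subspace of pairs with $\varphi|_\Gamma=\varphi_\Gamma$. Define a symmetric form on $\mathbf W$ by
$$\mathfrak b(\boldsymbol\varphi,\boldsymbol\varphi)=\|\nabla\varphi\|^2+\|\nabla_\Gamma\varphi_\Gamma\|^2+L^{-1}\|\varphi-\varphi_\Gamma\|_{L^2(\Gamma)}^2,$$
omitting the last term if $L\in\{0,\infty\}$. Its kernel $\mathcal K$ consists of all pairs of constants if $L=\infty$, and of pairs of equal constants otherwise. Let $P$ be the orthogonal projection of $\mathbf H$ onto $\mathcal K$.

Let $\mathcal X\subset\mathbf W^*$ be the annihilator of $\mathcal K$. Define $N:\mathcal X\to\mathbf W\cap\mathcal K^\perp$ by $\mathfrak b(Nx,\cdot)=x$. The scalar product $(x,x')_*=\langle x,Nx'\rangle$ gives a norm on $\mathcal X$ equivalent to that of $\mathbf W^*$.

We use two standard facts. First, by compactness, for each $\Lambda>0$ there is $\omega>0$ such that
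$$\|y\|_{H^1}\le C\|\nabla y\|,\qquad\Lambda\|\mathbf y\|^2\le\tfrac12\|\nabla y\|^2+\omega\|\mathbf y\|_*^2\qquad(y\in H^1(\Omega),\ P\mathbf y=0).\tag{4}$$
Second,
$$\|Nx\|_{H^2(\Omega)\times H^2(\Gamma)}\le C\|x\|\qquad(x\in\mathbf H,\ Px=0).\tag{5}$$
This is classical for $L=\infty$ and is contained in [13, Theorem 3.3] for $L<\infty$.

Put $V_0=H^1(\Omega)$, and $V_\delta=\{u\in H^1(\Omega):v\in H^1(\Gamma)\}$ for $\delta>0$. On $V_\delta$ define
$$a_\delta(u,z)=\int_\Omega\nabla u\cdot\nabla z+\delta\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma z,\qquad J(u)=\int_\Omega j(u)+\int_\Gamma k(v),$$
and $\Phi_\delta(u)=\frac12a_\delta(u,u)+J(u)$.

For $\mathbf F\in\mathbf H$, we write $\mathbf F\in\partial\Phi_\delta(u)$ if $\Phi_\delta(u)<\infty$ and $\Phi_\delta(z)\ge\Phi_\delta(u)+(\mathbf F,\mathbf z-\mathbf u)$ for all $z\in V_\delta$. By convexity, this inequality is equivalent to
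$$a_\delta(u,z-u)+J(z)-J(u)\ge(\mathbf F,\mathbf z-\mathbf u)\qquad\forall z\in V_\delta.\tag{6}$$

**Admissible data.** We require $u_0\in V_\delta$, $J(u_0)<\infty$ and $\mathbf f\in L^2(\mathbf W)$. Write $P\mathbf u_0=(m_\Omega,m_\Gamma)$ for the conserved means, which coincide if $L<\infty$. We also require
$$m_\Omega\in\operatorname{int}D(\beta),\qquad m_\Gamma\in D_0:=\operatorname{int}D(\beta)\cap\operatorname{int}D(\beta_\Gamma).$$
For $L=\infty$ these conditions follow from the assumptions of [1]. For $L=0$, the paper [2] also allows a forcing component in $W^{1,1}(0,T;\mathbf H)$, which we do not consider.

**Definition.** A *solution* is a pair $(u,\boldsymbol\mu)$ with $u\in L^\infty(V_\delta)$, $\mathbf u\in H^1(0,T;\mathbf W^*)$, $\mathbf u(0)=\mathbf u_0$ and $\boldsymbol\mu\in L^2(\mathbf W)$, such that for a.e. $t$
$$\mathbf u'+\mathfrak b(\boldsymbol\mu,\cdot)=0\ \text{ in }\mathbf W^*,\qquad\boldsymbol\mu+\mathbf f-\boldsymbol\pi(\mathbf u)\in\partial\Phi_\delta(u).\tag{7}$$

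The first equation is the weak form of (1). It says that $P\mathbf u$ is constant and $\boldsymbol\mu+N\mathbf u'\in\mathcal K$. Every solution has $\mathbf u\in C([0,T];\mathbf H)$, and $u$ is weakly continuous in $H^1(\Omega)$.

Testing (2)–(3) with $z-u$ gives (6), also when (3) holds in the dual sense of [1]. Hence the solutions in [1] are solutions in this sense.

In the theorems, $C$ depends only on $\Omega,T,L$, the nonlinearities, the conserved means, and an upper bound for $\|u_0\|_{H^1}+\Phi_\delta(u_0)+\|\mathbf f\|_{L^2(\mathbf W)}$. It does not otherwise depend on $\delta$. The space $Y\subset L^1(\Omega)\cap L^2_{\rm loc}(\Omega)$ is defined in Section 3.

**Theorem 1.** *Let $\beta,\beta_\Gamma$ be arbitrary, let $\delta\in[0,1]$, and let the data be admissible.*

*(a) A solution exists, and $u$ is unique. Every solution satisfies (2) and (3) almost everywhere, where $\partial_\nu u$ is the one-sided derivative along a.e. normal line. Moreover,*
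$$\begin{aligned}&\|u\|_{L^\infty(H^1)}+\|\mathbf u'\|_{L^2(\mathbf W^*)}+\|\boldsymbol\mu\|_{L^2(\mathbf W)}+\|\xi\|_{L^2(Y)}\\&\quad+\|v\|_{L^2(H^{3/2}(\Gamma))}+\delta^{1/2}\|v\|_{L^2(H^2(\Gamma))}+\|\partial_\nu u\|_{L^2(\Sigma)}+\|\eta\|_{L^2(\Sigma)}\le C.\end{aligned}\tag{8}$$
*Here and below, terms with a factor $\delta$ or $\delta^{1/2}$ are omitted when $\delta=0$.*

*(b) For admissible data $(\delta_i,u_{0,i},\mathbf f_i)$, $i=1,2$, with the same conserved means, the difference $e=u_1-u_2$ satisfies*
$$\|\mathbf e\|_{L^\infty(\mathbf W^*)}+\|e\|_{L^2(H^1)}\le C\big(|\delta_1-\delta_2|+\|\mathbf e(0)\|_{\mathbf W^*}+\|\mathbf f_1-\mathbf f_2\|_{L^2(\mathbf H)}\big).\tag{9}$$

Now fix admissible data with $v_0=u_0|_\Gamma\in H^1(\Gamma)$, as in [1]. Let $u_\delta$ be the solution for $\delta>0$ and $u$ the solution for $\delta=0$. Then (9) and the trace theorem give the error estimate of [1], in the same norms, with $\delta$ in place of $\delta^{1/2}$. Interpolation with (8) gives
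$$\|v_\delta-v\|_{L^2(H^s(\Gamma))}\le C\delta^{3/2-s},\qquad\tfrac12\le s\le\tfrac32.\tag{10}$$

**Theorem 2.** *For arbitrary $\beta,\beta_\Gamma$ and such fixed data, exactly one of the following holds.*

*(i) The trace $v(t)$ is constant on $\Gamma$ for every $t$, and $u_\delta=u$ for all $\delta$.*

*(ii) There is $c>0$ such that $c\delta\le\|u_\delta-u\|_{L^2(H^1(\Omega))}\le C\delta$ for all small $\delta>0$.*

*In particular, (ii) holds whenever $v_0$ is not constant.*

We say that **(R$_+$)** holds if at least one of the following conditions holds.

* **(a)** $D(\gamma)\cap(0,\infty)\subset D(\beta)$, and $\beta^\circ(r)\le c(1+\gamma^\circ(r)+r^4)$ for all positive $r\in D(\gamma)$.
* **(b)** $r_+:=\sup D(\beta)<\infty$, and $\beta^\circ(r)\le c(r_+-r)^{-\alpha}$ on $(0,r_+)$ for some $\alpha\in(0,\frac13)$.

Condition **(R)** means that (R$_+$) holds both for $\beta,\gamma$ and for the reflected graphs $-\beta(-\,\cdot),-\gamma(-\,\cdot)$.

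Condition (D) implies (R). So does each of the choices $\beta(r)=r^3$, $\beta(r)=\ln\frac{1+r}{1-r}$ and $\beta=\partial I_{[-1,1]}$, for every $\beta_\Gamma$. In particular, all three can be combined with the backward heat equation $\beta_\Gamma=0$, $\pi_\Gamma(r)=-r$, for which (D) forces $\beta$ to be bounded.

**Theorem 3.** *Under (R), every solution with $\delta\in[0,1]$ satisfies*
$$\|u\|_{L^2(H^2(\Omega))}+\|\xi\|_{L^2(Q)}+\|\partial_\nu u\|_{L^2(H^{1/2}(\Gamma))}\le C.$$
*For $\delta=0$, also $\eta\in L^2(H^{1/2}(\Gamma))$. For fixed data as above,*
$$\|u_\delta-u\|_{L^2(H^s(\Omega))}\le C\delta^{2-s}\quad(1\le s\le2),\qquad\|\partial_\nu(u_\delta-u)\|_{L^2(\Sigma)}\le C\delta^{1/2}.$$
*Every weak limit point of $(\boldsymbol\mu_\delta,\xi_\delta,\eta_\delta)$ in $L^2(\mathbf W)\times L^2(Q)\times L^2(\Sigma)$ as $\delta\to0$ solves the limit problem together with $u$.*

Section 6 shows that $H^2$ regularity fails for some graphs, and that $\gamma$ cannot be replaced by $\beta_\Gamma$ in general. We do not claim that the exponent $1/3$ is optimal.

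## 3. Elliptic estimates

Throughout this section $\delta\in[0,1]$ and
$$\mathbf F=(F,G)\in\partial\Phi_\delta(u),\qquad G\in H^{1/2}(\Gamma),\qquad M:=\|F\|+\|G\|_{H^{1/2}}+\|u\|_{H^1}.$$

Choose $\ell>0$ so that $x=\sigma-s\nu(\sigma)$ defines smooth coordinates for $(\sigma,s)\in\Gamma\times[0,2\ell]$. Let $\Omega_r=\{0<s<r\}$. In this section a prime on $u$ means $\partial_s$. We have $dx=\varrho\,d\sigma\,ds$, with $\varrho$ smooth and positive and $\varrho(\cdot,0)=1$.

Let $n$ be a smooth field on $\overline\Omega$ equal to $\nu(\sigma)$ in $\Omega_\ell$. Regard $X_i=\partial_i-n_i\,n\cdot\nabla$ as vector fields. They are tangent to the surfaces $\{s=\text{const}\}$ in $\Omega_\ell$, and $\Delta_\parallel=\sum_iX_i^2$ is the Laplace–Beltrami operator of these surfaces. Thus
$$\Delta u=\varrho^{-1}(\varrho u')'+\Delta_\parallel u\quad\text{in }\Omega_\ell.$$

Define $Y$ by the norm
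$$\|\xi\|_Y=\|\xi\|_{L^2(\Omega\setminus\Omega_{\ell/2})}+\Big\|\int_0^\ell|\xi(\cdot,s)|\,ds\Big\|_{L^2(\Gamma)}.$$
The embedding $H^1(0,\ell)\subset L^\infty(0,\ell)$ gives
$$\int_\Omega|\xi y|\le C\|\xi\|_Y\|y\|_{H^1(\Omega)}.\tag{11}$$

**Lemma 4.** *We have $u\in H^2_{\rm loc}(\Omega)$ and, with $C$ depending only on $\Omega$,*
$$\|u\|_{H^2(\Omega\setminus\overline{\Omega_{\ell/2}})}+\|\Delta_\parallel u\|_{L^2(\Omega_\ell)}+\|v\|_{H^{3/2}(\Gamma)}+\delta^{1/2}\|v\|_{H^2(\Gamma)}\le CM.$$

*Proof.* Let $X$ be a smooth field on $\overline\Omega$ tangent to $\Gamma$. Its flow $\theta_h$ preserves $\Omega$ and $\Gamma$. For $|h|\le1$ put $\tau_hu=u\circ\theta_h$ and $y_h=\tau_hu-u$.

A change of variables gives
$$\Phi_\delta(\tau_hu)=\int_\Omega\Big(\tfrac12A_h\nabla u\cdot\nabla u+\rho_hj(u)\Big)+\int_\Gamma\Big(\tfrac\delta2A_h^\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma v+\rho^\Gamma_hk(v)\Big).\tag{12}$$
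The coefficients depend only on the flow and are smooth in $(h,x)$. At $h=0$ they equal the identity or $1$. Their symmetric second differences in $h$ are $O(h^2)$. Since $j,k\ge0$,
$$\Phi_\delta(\tau_hu)+\Phi_\delta(\tau_{-h}u)-2\Phi_\delta(u)\le Ch^2\Phi_\delta(u)\le Ch^2M^2.$$
The last step uses $\Phi_\delta(u)\le(\mathbf F,\mathbf u)$, which follows by comparison with $z=0$.

By (6),
$$\Phi_\delta(z)-\Phi_\delta(u)\ge(\mathbf F,\mathbf z-\mathbf u)+\tfrac12a_\delta(z-u,z-u).$$
Add these inequalities for $z=\tau_{\pm h}u$. Since $y_h+y_{-h}=(1-\tau_{-h})y_h$, we obtain
$$\tfrac12a_\delta(y_h,y_h)\le Ch^2M^2+|(\mathbf F,(1-\tau_{-h})\mathbf y_h)|.$$

The operator $1-\tau_{-h}$ has norm $O(|h|)$ from $H^1$ to $L^2$, both on $\Omega$ and on $\Gamma$. The same holds for its adjoint on $\Gamma$, because the adjoint of $\tau_{-h}$ is $\tau_h$ times a Jacobian $1+O(h)$. By duality and interpolation, $1-\tau_{-h}$ has norm $O(|h|)$ from $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$.

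The last term above is therefore at most $C|h|M\|y_h\|_{H^1(\Omega)}$. Also $\|y_h\|\le C|h|M$. Young's inequality yields
$$\|y_h\|_{H^1(\Omega)}^2+\delta\|\nabla_\Gamma y_h\|^2\le Ch^2M^2.$$
Divide by $h^2$ and let $h\to0$, using the trace theorem:
$$\|Xu\|_{H^1(\Omega)}+\|Xv\|_{H^{1/2}(\Gamma)}+\delta^{1/2}\|Xv\|_{H^1(\Gamma)}\le C_XM.$$

Compactly supported fields give the interior estimates. The fields $X_i$ bound $\Delta_\parallel u$ in $L^2(\Omega_\ell)$, $\Delta_\Gamma v$ in $H^{-1/2}(\Gamma)$, and $\delta^{1/2}\Delta_\Gamma v$ in $L^2(\Gamma)$. Elliptic regularity on $\Gamma$ completes the proof. ∎

Define $\xi=F+\Delta u\in L^2_{\rm loc}(\Omega)$. On almost every normal line,
$$-u''+\xi=\tilde F:=F+\frac{\partial_s\varrho}{\varrho}u'+\Delta_\parallel u,\qquad\text{and}\quad\|\tilde F\|_{L^2(\Omega_\ell)}\le CM.\tag{13}$$

**Lemma 5.** *We have $\xi\in\beta(u)$ a.e., and $u(\sigma,\cdot)\in W^{2,1}(0,\ell)$ for a.e. $\sigma$. Put $\partial_\nu u=-u'(\cdot,0)$ and $\eta=G+\delta\Delta_\Gamma v-\partial_\nu u$. Then $\eta\in\gamma(v)$ a.e. and, with $C$ depending only on $\Omega$,*
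$$\|\xi\|_Y+\|\partial_\nu u\|_{L^2(\Gamma)}+\|\eta\|_{L^2(\Gamma)}\le CM.$$

*Proof.* **Step 1: the bulk inclusion.** In (6) take $z=u+\psi(r-u)$, where $j(r)<\infty$ and $\psi\in C_c^\infty(\Omega;[0,1])$. Convexity gives
$$\int_\Omega\psi\,[j(r)-j(u)-\xi(r-u)]\ge0.$$
Letting $r$ range over a countable dense subset of $\operatorname{dom}j$, we get $\xi\in\beta(u)$ a.e.

The graph $\beta$ is multivalued at only countably many points, and $\Delta u=0$ a.e. on each level set of $u\in H^2_{\rm loc}$. Hence
$$\text{at a.e. point, either }\xi=\beta^\circ(u)\text{ or }\xi=F.\tag{14}$$

**Step 2: integrability on normal lines.** Let $\psi\in C^\infty(\Gamma;[0,1])$, $\chi(s)=(1-s/\ell)_+$ and $S_\varepsilon(r)=\max\{-1,\min\{r/\varepsilon,1\}\}$. Put $y=\psi\chi S_\varepsilon(u)$, extended by zero outside $\Omega_\ell$.

For $0<h\le\varepsilon$, the function $z=u-hy$ lies between $0$ and $u$. Thus $j(z)\le j(u)$ in $\Omega$ and $k(z)\le k(v)$ on $\Gamma$. Insert $z$ in (6), divide by $h$, and apply Fatou's lemma as $h\downarrow0$:
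$$\int_\Omega|\beta^\circ(u)|\,|y|\le(\mathbf F,\mathbf y)-a_\delta(u,y).$$
Integrate the tangential derivatives by parts, and use $u'\partial_sy\ge-\psi|u'|/\ell$. Letting $\varepsilon\to0$ gives
$$\int_{\Omega_\ell}\psi\chi|\beta^\circ(u)|\le\int_{\Omega_\ell}\psi\big(|F|+|\Delta_\parallel u|+|u'|/\ell\big)+\int_\Gamma\psi\big(|G|+\delta|\Delta_\Gamma v|\big).$$
Since $\psi$ is arbitrary, for a.e. $\sigma$ we have
$$\int_0^{\ell/2}|\beta^\circ(u)|\,ds\le C\int_0^\ell\big(|F|+|\Delta_\parallel u|+|u'|\big)ds+C\big(|G|+\delta|\Delta_\Gamma v|\big).$$
Lemma 4 and (14) now give $\|\xi\|_Y\le CM$.

By (13), $u(\sigma,\cdot)\in W^{2,1}(0,\ell)$ for a.e. $\sigma$. The inequality $|u'(\sigma,0)|\le C\int_0^\ell(|u'|+|u''|)\,ds$ bounds $\partial_\nu u$ in $L^2(\Gamma)$, and hence also $\eta$.

**Step 3: the boundary inclusion.** Green's formula holds for every test function $y\in H^1(\Omega)$. To see this, split $y$ into a compactly supported part and a part supported in $\{s<\ell\}$. For the second part, integrate by parts on normal lines and on parallel surfaces; (11) justifies Fubini's theorem. Consequently
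$$a_\delta(u,y)+\int_\Omega\xi y+\int_\Gamma\eta y=(\mathbf F,\mathbf y)\qquad(y\in V_\delta),$$
and (6) becomes
$$\int_\Omega[j(z)-j(u)-\xi(z-u)]+\int_\Gamma[k(z)-k(v)-\eta(z-v)]\ge0.$$
Take $z=u+\psi\,(1-s/\varepsilon)_+(r-u)$, with $r\in D_0$ and $\psi$ as in Step 2. By convexity,
$$\int_{\Omega_\varepsilon}|j(r)-j(u)-\xi(r-u)|+\int_\Gamma\psi\,[k(r)-k(v)-\eta(r-v)]\ge0.$$
The first integrand lies in $L^1(\Omega)$ by (11), so the first integral tends to $0$ with $\varepsilon$.

Thus, a.e. on $\Gamma$, we have $k(r)\ge k(v)+\eta(r-v)$ for all rational $r\in D_0=\operatorname{int}\operatorname{dom}k$. By convexity and lower semicontinuity this extends to all $r$. Hence $\eta\in\gamma(v)$. ∎

**Lemma 6.** *Under (R), $\|u\|_{H^2(\Omega)}+\|\xi\|\le C(1+\|u\|_{H^1}^3)(1+M)$.*

*Proof.* We estimate $\beta^\circ(u)_+$. The negative part is treated by reflection. Fix a normal line on which (13) and the conclusions of Lemma 5 hold, and put
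$$B(\sigma)=\int_0^\ell(\tilde F^2+|u'|^2)\,ds.$$

Let $p_\lambda$ be the positive part of the Yosida approximation of $\beta$. It is Lipschitz, nondecreasing and zero on $(-\infty,0]$. Moreover $\xi p_\lambda(u)\ge p_\lambda(u)^2$, and $p_\lambda(u)\uparrow\beta^\circ(u)_+$ as $\lambda\downarrow0$.

Let $s_0\in[0,\ell)$. Multiply (13) by $\chi^2p_\lambda(u)$ and integrate over $(s_0,\ell)$. Dropping the nonnegative term that contains the derivative of $p_\lambda$, and using Young's inequality, we get
$$\int_{s_0}^\ell\chi^2p_\lambda(u)^2\,ds\le CB(\sigma)+2\,(-u'(s_0))_+\,p_\lambda(u(s_0)).\tag{15}$$

*Case (a).* Take $s_0=0$. Since $\eta\in\gamma(v)$, the last term is at most $C|\partial_\nu u|(1+|\eta|+v^4)$.

*Case (b).* Let $s_0$ be the first $s\in[0,\ell]$ at which $u\le0$ or $u'\ge0$, and let $s_0=\ell$ if there is none. If $s_0<\ell$, the last term of (15) vanishes. It remains to treat the interval $(0,s_0)$.

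On this interval $u$ is strictly decreasing and $0<u<r_+$. So $\xi$ is nonnegative and, outside a null set, nonincreasing. Put $A(s)=s^{-1}\int_0^s|\tilde F|$. For a.e. $s\in(0,s_0)$,
$$r_+-u(s)\ge u(0)-u(s)=-su'(s)+\int_0^s\tau u''(\tau)\,d\tau\ge s^2\big(\tfrac12\xi(s)-A(s)\big).$$
By monotonicity, the bound in (b) holds for every element of $\beta(r)$, $0<r<r_+$. If $\xi(s)>4A(s)$, it follows that $\xi(s)\le c\,(s^2\xi(s)/4)^{-\alpha}$. In all cases, therefore,
$$0\le\beta^\circ(u(s))\le\xi(s)\le4A(s)+Cs^{-2\alpha/(1+\alpha)}.$$
The power of $s$ is square integrable because $\alpha<1/3$. Hardy's inequality gives $\int_0^\ell A^2\le4B(\sigma)$.

In both cases we have shown
$$\int_0^{\ell/2}\beta^\circ(u)_+^2\,ds\le C\big(1+B(\sigma)+|\partial_\nu u|^2+\eta^2+v^8\big).$$
Since $\dim\Gamma\le2$,
$$\|v\|_{L^8}^4\le C\|v\|_{H^{3/4}}^4\le C\|v\|_{H^{1/2}}^3\|v\|_{H^{3/2}}\le C\|u\|_{H^1}^3M.$$
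Integrating over $\Gamma$ and using Lemmas 4 and 5 and (14), we obtain the bound for $\xi$. Finally, regularity for the Dirichlet problem gives $\|u\|_{H^2}\le C(\|\xi-F\|+\|v\|_{H^{3/2}})$. ∎

## 4. Proofs of Theorems 1 and 3

For any solution, Section 3 applies at a.e. time with $\mathbf F=\boldsymbol\mu+\mathbf f-\boldsymbol\pi(\mathbf u)$. Since $\|\pi_\Gamma(v)\|_{H^{1/2}}\le C(1+\|v\|_{H^{1/2}})$,
$$M(t)\le C\big(1+\|u(t)\|_{H^1}+\|\boldsymbol\mu(t)\|_{\mathbf W}+\|\mathbf f(t)\|_{\mathbf W}\big).\tag{16}$$
In particular, every solution has $v\in L^2(H^{3/2}(\Gamma))$.

**Step 1: comparison of two solutions.** Consider two solutions as in Theorem 1(b). For a.e. $t$, both traces lie in $H^1(\Gamma)$. Each solution is therefore a valid test function in (6) for the other, even if one of the $\delta_i$ is zero. Adding the two inequalities gives
$$\|\nabla e\|^2+\delta_1\|\nabla_\Gamma e\|^2\le(\mathbf F_1-\mathbf F_2,\mathbf e)-(\delta_1-\delta_2)\int_\Gamma\nabla_\Gamma v_2\cdot\nabla_\Gamma e.$$
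Since $P\mathbf e=0$, we have $(\boldsymbol\mu_1-\boldsymbol\mu_2,\mathbf e)=-\frac12\frac d{dt}\|\mathbf e\|_*^2$. The linear rate comes from the estimate
$$\Big|\int_\Gamma\nabla_\Gamma v_2\cdot\nabla_\Gamma e\Big|\le\|\Delta_\Gamma v_2\|_{H^{-1/2}}\|e\|_{H^{1/2}(\Gamma)}\le C\|v_2\|_{H^{3/2}}\|\nabla e\|.$$
Using (4), the Lipschitz continuity of $\boldsymbol\pi$ and Young's inequality, we obtain
$$\frac d{dt}\|\mathbf e\|_*^2+\frac12\|\nabla e\|^2\le C\Big(\|\mathbf e\|_*^2+\|\mathbf f_1-\mathbf f_2\|^2+|\delta_1-\delta_2|^2\|v_2\|_{H^{3/2}}^2\Big).$$
Gronwall's lemma gives uniqueness of $u$. It also gives (9), once (8) is proved.

**Step 2: a gradient flow.** Let $\hat\pi,\hat\pi_\Gamma$ be the primitives of $\pi,\pi_\Gamma$ vanishing at $0$. Let $\Lambda$ exceed both Lipschitz constants, and take $\omega$ from (4). For $y\in V_\delta$ with $P\mathbf y=0$, put $u=u_0+y$ and
$$\Psi(\mathbf y)=\Phi_\delta(u)+\int_\Omega\hat\pi(u)+\int_\Gamma\hat\pi_\Gamma(v)+\frac\omega2\|\mathbf y\|_*^2.$$
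Set $\Psi=\infty$ elsewhere on $\mathcal X$.

The functions $\hat\pi(r)+\Lambda r^2/2$ and $\hat\pi_\Gamma(r)+\Lambda r^2/2$ are convex. By (4),
$$\|\nabla y\|^2-\Lambda\|\mathbf y\|^2+\omega\|\mathbf y\|_*^2\ge\tfrac12\|\nabla y\|^2.$$
Hence $\Psi$ is convex, $\Psi(0)\le C$, and
$$\Psi(\mathbf y)\ge c\|y\|_{H^1}^2+\tfrac\delta2\|\nabla_\Gamma v\|^2-C.$$
Its sublevel sets are bounded and weakly closed in $V_\delta$. Thus $\Psi$ is lower semicontinuous on $\mathcal X$.

Let $\mathbf h=\mathfrak b(\mathbf f,\cdot)\in L^2(\mathcal X)$. By the theory of Lipschitz perturbations of subdifferential flows [10, Theorem 3.6 and Proposition 3.12], there is $\mathbf y\in H^1(0,T;\mathcal X)$ with $\mathbf y(0)=0$ such that $\Psi(\mathbf y)$ is absolutely continuous and
$$\mathbf y'+\partial\Psi(\mathbf y)\ni\mathbf h+\omega\mathbf y,\qquad\|\mathbf y'\|_*^2+\frac d{dt}\Psi(\mathbf y)=(\mathbf h+\omega\mathbf y,\mathbf y')_*.$$
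Gronwall's lemma gives $u\in L^\infty(V_\delta)$ and
$$\|u\|_{L^\infty(H^1)}+\|\mathbf u'\|_{L^2(\mathcal X)}\le C.\tag{17}$$

Put $\mathbf F^0=\mathbf f-\boldsymbol\pi(\mathbf u)-N\mathbf u'$. In the subgradient inequality for $\Psi$, compare $u$ with $u+h(z-u)$. Using the convexity of $\Phi_\delta$ and letting $h\downarrow0$, we find for a.e. $t$
$$\Phi_\delta(z)\ge\Phi_\delta(u)+(\mathbf F^0,\mathbf z-\mathbf u)\qquad\text{if }z\in V_\delta,\ P\mathbf z=P\mathbf u_0.\tag{18}$$

**Step 3: the Lagrange multipliers.** There is $\varepsilon_0>0$ with the following property. For each $q\in\mathcal K$ with $\|q\|\le\varepsilon_0$, there is a smooth function $z_q$, constant on $\Gamma$, such that
$$P\mathbf z_q=P\mathbf u_0+q,\qquad\Phi_\delta(z_q)+\|\mathbf z_q\|\le C.$$
For $L<\infty$, take a constant. For $L=\infty$, write $P\mathbf u_0+q=(a,b)$ and take $z_q=b+(a-b)\phi$. Here $\phi\in C_c^\infty(\Omega)$ is fixed, has mean $1$, and satisfies $0\le\phi\le1+\varepsilon$. For small $\varepsilon$ and $\varepsilon_0$, the values of $z_q$ stay in a compact subset of $\operatorname{int}D(\beta)$, and $b$ stays in a compact subset of $D_0$.

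Fix $t$ such that (18) holds, and consider the convex function
$$\mathcal K\ni q\longmapsto\inf\{\Phi_\delta(z)-(\mathbf F^0,\mathbf z-\mathbf u):z\in V_\delta,\ P(\mathbf z-\mathbf u)=q\}.$$
It equals $\Phi_\delta(u)$ at $0$ and is bounded above near $0$. It therefore has a subgradient $\kappa\in\mathcal K$ at $0$, which means that $\mathbf F^0+\kappa\in\partial\Phi_\delta(u)$.

For any such $\kappa\neq0$, comparison with $z_q$, where $q=\varepsilon_0\kappa/\|\kappa\|$, gives
$$\|\kappa\|\le C(1+\|\mathbf F^0\|).\tag{19}$$
The graph of $\partial\Phi_\delta$ is closed in $V_\delta\times\mathbf H$, so the set of such pairs $(t,\kappa)$ is measurable. The von Neumann–Aumann selection theorem provides a measurable choice $\kappa(t)$. Then $u$ and $\boldsymbol\mu=-N\mathbf u'+\kappa$ form a solution.

By Step 1, every solution has this same $u$, and its multiplier satisfies (19). Thus $\|\boldsymbol\mu\|_{L^2(\mathbf W)}\le C$ for every solution. By (16) and (17), $\|M\|_{L^2(0,T)}\le C$. Lemmas 4 and 5 now give (2), (3) and (8). This proves Theorem 1. ∎

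**Proof of Theorem 3.** The uniform bounds follow from Lemma 6, (17) and the trace theorem. For $\delta=0$, we have $\eta=G-\partial_\nu u\in L^2(H^{1/2}(\Gamma))$.

The rates follow from (9), interpolation, and the inequality $\|\nabla e\|_{L^2(\Gamma)}^2\le C\|e\|_{H^1}\|e\|_{H^2}$.

By (8), $\delta\Delta_\Gamma v_\delta\to0$ in $L^2(\Sigma)$. We can therefore pass to weak limits in the equations. The inclusions persist because $\mathbf u_\delta\to\mathbf u$ strongly in $L^2(\mathbf H)$ and maximal monotone graphs are strongly-weakly closed. ∎

## 5. Proof of Theorem 2

General graphs cannot be linearized. We therefore use domain variations, which involve only the potentials $j$ and $k$. For a smooth tangent field $X$ on $\Gamma$, put
$$\mathcal D(v;X)=\int_\Gamma\Theta:\nabla_\Gamma X,\qquad\Theta=\nabla_\Gamma v\otimes\nabla_\Gamma v-\tfrac12|\nabla_\Gamma v|^2\,\mathrm{Id},$$
where $\mathrm{Id}$ is the identity of the tangent space. This is the derivative of $\frac12\|\nabla_\Gamma\tau_hv\|^2$ at $h=0$.

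**Lemma 7.** *Let $v\in H^{3/2}(\Gamma)$ and $c\in\mathbb R$. If $\mathcal D(v;X)=c\int_\Gamma X\cdot\nabla_\Gamma v$ for all smooth tangent fields $X$, then $v$ is constant.*

*Proof.* All operators in this proof are intrinsic to $\Gamma$. The hypothesis says that $\operatorname{div}\Theta=-c\nabla v$, and $\nabla v\in H^{1/2}\subset L^4$.

If $\dim\Gamma=1$, this gives $\Theta\in W^{1,4}$ directly. If $\dim\Gamma=2$, then $\Theta$ is symmetric and trace free. On such tensors the divergence is elliptic: in isothermal coordinates it is the Cauchy–Riemann operator, as for the Hopf differential. So again $\Theta\in W^{1,4}$.

Since $|\nabla v|^2$ is a constant multiple of $|\Theta|$, we get $A:=\nabla v\otimes\nabla v\in W^{1,4}\subset C^0$. Let $O$ be the open set where $A\ne0$.

On a small ball in $O$, choose a smooth field $Z$ with $AZ\cdot Z$ bounded below by a positive constant. Put $p=AZ/\sqrt{AZ\cdot Z}\in W^{1,4}$. Then $\nabla v=\pm p$ a.e. Multiplication by a $W^{1,4}$ function is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. The sign $\nabla v\cdot p/|p|^2$ therefore lies in $H^{1/2}$. An integer-valued $H^{1/2}$ function on a ball is constant [14, Appendix B].

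It follows that $\nabla v\in W^{1,4}_{\rm loc}(O)$. Since $|\nabla v|^2=\operatorname{tr}A$ is continuous and vanishes outside $O$, we have $v\in C^1(\Gamma)$. On $O=\{\nabla v\neq0\}$ we have $\operatorname{div}\Theta=\Delta v\,\nabla v$. Hence $\Delta v=-c$ on $O$, and $v$ is smooth there. Replacing $v$ by $-v$ if necessary, we may assume $\Delta v\ge0$ on $O$.

We finish with Hopf's barrier argument. Suppose that $v$ is not constant. Choose $x_0$ at a small distance $R>0$ from the set $\{v=\max v\}$, with $R$ less than the injectivity radius. Let $x_1$ be a nearest point of that set. Put
$$\rho=\operatorname{dist}(\cdot,x_0),\qquad\phi=e^{-K\rho^2}-e^{-KR^2}.$$
For large $K$, we have $\Delta\phi>0$ and $\nabla\phi\ne0$ on the annulus $\{R/2\le\rho\le R\}$. For small $\varepsilon>0$, we have $v+\varepsilon\phi\le\max v$ on the boundary of this annulus.

An interior maximum point of $v+\varepsilon\phi$ would satisfy $\nabla v=-\varepsilon\nabla\phi\neq0$. It would thus lie in $O$, where $\Delta(v+\varepsilon\phi)>0$, which is impossible. So $v+\varepsilon\phi\le\max v$ on the annulus, with equality at $x_1$. This gives $\partial_\rho v(x_1)\ge-\varepsilon\partial_\rho\phi(x_1)>0$, contradicting $\nabla v(x_1)=0$. ∎

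**Proof of Theorem 2.** If $v(t)$ is constant on $\Gamma$ for all $t$, then $a_\delta(u,\cdot)=a_0(u,\cdot)$ on $V_\delta$. So $u$ solves the problem for every $\delta$, and (i) follows from uniqueness.

Otherwise, by continuity, $v(t_0)$ is nonconstant for some $t_0\in(0,T)$. Put $e=u_\delta-u$ and $E_\delta=\|e\|_{L^2(H^1)}$. The upper bound in (ii) is (9). Suppose, for a contradiction, that $E_\delta/\delta\to0$ along a sequence $\delta\to0$.

Let $\mathcal T$ be the space of smooth fields on $\overline\Omega$ that are tangent to $\Gamma$ and satisfy $\operatorname{div}X=\operatorname{div}_\Gamma X$ on $\Gamma$. It contains all compactly supported fields. It also contains an extension of every smooth tangent field on $\Gamma$: take one that is independent of $s$ near $\Gamma$. For $X\in\mathcal T$ write
$$X\mathbf u=(X\cdot\nabla u,\,X\cdot\nabla_\Gamma v),\qquad X^*\boldsymbol\varphi=-\big(\operatorname{div}(\varphi X),\,\operatorname{div}_\Gamma(\varphi_\Gamma X)\big).$$
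Then $(\boldsymbol\varphi,X\mathbf u)=(X^*\boldsymbol\varphi,\mathbf u)$. Moreover $X^*$ maps $\mathbf W\cap(H^2\times H^2)$ boundedly into $\mathbf W$. The condition on the divergences ensures this when $L=0$.

**Step 1: domain variations.** For a.e. $t$, the function $h\mapsto\Phi_\delta(\tau_hu_\delta)-(\mathbf F_\delta,\tau_h\mathbf u_\delta)$ has a minimum at $0$. It is differentiable there by (12) and Lemma 4. Hence
$$\mathcal S(u_\delta;X)+\delta\mathcal D(v_\delta;X)=(\mathbf F_\delta,X\mathbf u_\delta),$$
where
$$\mathcal S(u;X)=\int_\Omega\Big[\nabla u\cdot(\nabla X)\nabla u-\big(\tfrac12|\nabla u|^2+j(u)\big)\operatorname{div}X\Big]-\int_\Gamma k(v)\operatorname{div}_\Gamma X.$$
Subtract the same identity for $\delta=0$. Write $\boldsymbol\mu_\delta-\boldsymbol\mu=-N\mathbf e'+\kappa_\delta$ with $\kappa_\delta\in L^2(\mathcal K)$, and put $m_X=PX\mathbf u$. We obtain
$$\delta\mathcal D(v_\delta;X)-(\kappa_\delta,m_X)=r_\delta-(N\mathbf e',X\mathbf u),\tag{20}$$
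where
$$r_\delta=\mathcal S(u;X)-\mathcal S(u_\delta;X)+(\mathbf F_\delta,X\mathbf e)-(\boldsymbol\pi(\mathbf u_\delta)-\boldsymbol\pi(\mathbf u),X\mathbf u).$$

The pointwise inclusions give
$$|j(u_\delta)-j(u)|\le(|\xi_\delta|+|\xi|)|e|,\qquad|k(v_\delta)-k(v)|\le(|\eta_\delta|+|\eta|)|e|.$$
Also, $\mathbf F_\delta$ is bounded in $L^2(L^2(\Omega)\times H^{1/2}(\Gamma))$, and $\|X\cdot\nabla_\Gamma e\|_{H^{-1/2}}\le C_X\|e\|_{H^1(\Omega)}$. With (8) and (11), these facts give $\|r_\delta\|_{L^1(0,T)}\le C_XE_\delta$.

For the last term of (20), put $\mathbf p=X^*N\mathbf e$. Then $\mathbf p\in H^1(0,T;\mathbf H)$, and $\|\mathbf p\|_{L^2(\mathbf W)}\le C_XE_\delta$ by (5). Let $\zeta\in H^1(0,T)$ have compact support. Integration by parts, justified by mollifying $\zeta\mathbf p$ in time, gives
$$\int_0^T\zeta\,(N\mathbf e',X\mathbf u)=\int_0^T\zeta\,(\mathbf p',\mathbf u)=-\int_0^T\zeta'\,(\mathbf p,\mathbf u)-\int_0^T\zeta\,\langle\mathbf u',\mathbf p\rangle.$$
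Consequently
$$\Big|\int_0^T\zeta\,\big[\delta\mathcal D(v_\delta;X)-(\kappa_\delta,m_X)\big]dt\Big|\le C_{X,\zeta}E_\delta.\tag{21}$$

**Step 2: elimination of the multipliers.** For $\kappa\in\mathcal K$ we have $(\kappa,m_X)=(X^*\kappa,\mathbf u)$ and $X^*\kappa\in\mathbf W$. This formula defines $m_X(t)$ for every $t$, and shows that $m_X\in H^1(0,T;\mathcal K)$.

The linear map $X\mapsto m_X(t_0)$ is onto $\mathcal K$. Indeed, suppose that $(c_\Omega,c_\Gamma)\in\mathcal K$ is orthogonal to its range. Since $u(t_0)$ is nonconstant, compactly supported fields give $c_\Omega=0$. Since $v(t_0)$ is nonconstant, it follows that $c_\Gamma=0$.

We can therefore choose fields $Z_i\in\mathcal T$ and an interval $[t_1,t_2]$ around $t_0$ on which the vectors $m_{Z_i}(t)$ form a basis of $\mathcal K$ and $v(t)$ is nonconstant.

Given $X\in\mathcal T$, write $m_X=\sum_ia_im_{Z_i}$ with $a_i\in H^1(t_1,t_2)$. For $\zeta\in C_c^\infty(t_1,t_2)$, apply (21) to $(X,\zeta)$ and to each $(Z_i,\zeta a_i)$, and subtract. The terms containing $\kappa_\delta$ cancel. Divide by $\delta$ and let $\delta\to0$ along the sequence. By (10), $v_\delta\to v$ strongly in $L^2(H^1(\Gamma))$, so
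$$\int_{t_1}^{t_2}\zeta\Big[\mathcal D(v;X)-\sum_ia_i\mathcal D(v;Z_i)\Big]dt=0.$$

Define $\kappa(t)\in\mathcal K$ by $(\kappa(t),m_{Z_i}(t))=\mathcal D(v(t);Z_i)$. The space $\mathcal T$ is separable in the $C^1$ norm. Hence, for a.e. $t\in(t_1,t_2)$,
$$\mathcal D(v(t);X)=(\kappa(t),X\mathbf u(t))\qquad\text{for all }X\in\mathcal T.$$
Fix such a $t$ with $v(t)\in H^{3/2}(\Gamma)$. Compactly supported fields show that the bulk component of $\kappa(t)$ vanishes. Lemma 7 then implies that $v(t)$ is constant, a contradiction. ∎

## 6. An example

Let $\Omega\subset\{x_d>0\}$, and suppose that $\Gamma$ contains a nonempty relatively open piece $\Gamma_0$ of $\{x_d=0\}$. Take $L=\infty$, $\delta=0$, $\beta_\Gamma=0$, $\pi=\pi_\Gamma=0$, $f=0$ and
$$j(r)=1-\sqrt{1-r^2}\quad(|r|\le1),\qquad j(r)=\infty\quad(|r|>1).$$
Then $\beta(r)=r/\sqrt{1-r^2}$ and $\gamma=\partial I_{[-1,1]}$.

Define $U:[0,\infty)\to(0,1]$ by $U'=-\sqrt{2j(U)}$ and $U(0)=1$. Then $U''=\beta(U)$, and $U''(s)$ is comparable to $s^{-1/2}$ as $s\downarrow0$. Put
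$$u(x)=U(x_d),\qquad\mu=w=0,\qquad g=U'(x_d)\,\nu_d+\eta,$$
where $\eta\ge0$ is any smooth function supported in $\Gamma_0$.

Since $x_d$ is smooth and nonnegative on $\Gamma$, we have $|\nabla_\Gamma x_d|^2\le Cx_d$. Hence $g$ is Lipschitz on $\Gamma$. Both means of $\mathbf u$ lie in $(0,1)$, so the data with $u_0=u$ are admissible.

We have $u\in W^{2,p}(\Omega)$ for every $p<2$, so Green's formula holds against $H^1(\Omega)$. Thus $u$ is the solution, and it is stationary. However, $\Delta u\notin L^2(\Omega)$. Some hypothesis on the graphs is therefore necessary in Theorem 3, and condition (b) cannot be extended to $\alpha=1/2$.

If $\eta\not\equiv0$, then $\eta\in\gamma(v)$ a.e., while $\eta\notin\beta_\Gamma(v)=\{0\}$ on a set of positive measure. So the effective graph $\gamma$ is necessary in Theorem 1. It accounts for the type of failure of the classical boundary condition observed in [9].
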